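# Inelastic Collisions of Optical Solitary Waves in the Higher Order Nonlinear Schrödinger Equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine when the solitary waves of the higher order nonlinear Schrödinger equation combine into elastically scattering $N$-soliton solutions. In the two-parameter canonical form of the equation, the condition $\gamma_1=3$ was known to be sufficient for such solutions to exist for all amplitudes. We prove that it is also necessary. When $\gamma_1\ne3$, a given solitary wave can collide elastically with smaller waves of at most finitely many amplitudes, whatever the relative phase. No small parameter is assumed. Solutions that consist of $N$ solitary waves on one side of the collision exist for all parameters.

---

Ultrashort pulses of different amplitudes travel along an optical fiber at different speeds, so they eventually collide. A pulse that keeps its shape when alone may shed radiation in such an encounter. This paper finds the exact condition on the medium under which solitary waves of all amplitudes can pass through one another unchanged.

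These pulses obey the higher order nonlinear Schrödinger equation [1], which Gedalin, Scott and Band [2] scaled to

$$A_\zeta=i(A_{\tau\tau}+|A|^2A)+A_{\tau\tau\tau}+\gamma_1(|A|^2A)_\tau+\gamma_2(|A|^2)_\tau A, \tag{1}$$

with real $\gamma_1,\gamma_2$. They obtained sech-shaped waves for $3\gamma_1+2\gamma_2>0$ (see also [3]) and $N$-solitons for $\gamma_1=3$. They left open whether $N$-solitons exist for other $\gamma_1$.

Integrability tests select the Hirota point $(\gamma_1,\gamma_2)=(3,-3)$ and the Sasa–Satsuma point $(3,-3/2)$ [4–6]. Failing these tests does not exclude $N$-solitons, as the rest of the line $\gamma_1=3$ shows. Goldstein [7] excluded new multisolitons within one bilinear reduction, and the stability of a single wave was studied in [8]. Inelasticity theorems are known for generalized KdV equations [9–11], but we know of none for Eq. (1). Here we prove one that assumes no ansatz.

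We first put the equation in the frame of the carrier. Assume $g=3\gamma_1+2\gamma_2>0$ and $\gamma_1+\gamma_2\ne0$, and set

$$\Omega=\frac{g-3}{6(\gamma_1+\gamma_2)},\qquad A=\sqrt{6/g}\;u(t,x)\,e^{i[(\Omega^3-\Omega^2)\zeta-\Omega\tau]},$$

with $t=\zeta$ and $x=-\tau-(2\Omega-3\Omega^2)\zeta$. Then

$$u_t=X(u):=-u_{xxx}+i\delta u_{xx}+F(u),\qquad F(u)=-(6-b)|u|^2u_x-bu^2\bar u_x+2i\delta|u|^2u, \tag{2}$$

$$b=\frac{6(\gamma_1+\gamma_2)}{g},\qquad \delta=\frac{3-\gamma_1}{2(\gamma_1+\gamma_2)}. \tag{3}$$

Thus $b\delta\neq0$ exactly when $\gamma_1\ne3$. The solitary waves of [2] become

$$R_j=k_j\,e^{i(\delta v_jt+\vartheta_j)}\operatorname{sech}k_j(x-v_jt-x_j),\qquad v_j=k_j^2. \tag{4}$$

On the excluded line $\gamma_1+\gamma_2=0$, they exist only at the Hirota point, where $b=0$ and $\delta$ is arbitrary.

Let $J(u)=\operatorname{Im}(\bar uu_x)$ and $\mathcal E=|u_x|^2-|u|^4$. Equation (2) is the Hirota equation plus the term $2ibJu$. This term changes neither $M=\int|u|^2$ nor $E=\int\mathcal E$, so both are conserved. For a weight $\phi(x)$,

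$$\frac d{dt}\int\phi|u|^2=\int\phi'\big(-3|u_x|^2+2\delta J+3|u|^4\big)+\int\phi'''|u|^2. \tag{5}$$

Laurey [12] found these conserved quantities and proved well-posedness, locally in $H^s$ for $s>3/4$ and globally in $H^1$. By a solution we mean one of these $H^1$ solutions. They are limits of smooth solutions, which justifies the integrated identities below.

We write $\|\cdot\|$ for the $H^1$ norm, $\|\cdot\|_p$ for the $L^p$ norm, and $\langle f,h\rangle=\operatorname{Re}\int f\bar h$. The positive constants $C,c,\eta$ may change from line to line.

Fix $N\ge2$ and $k_1>\dots>k_N>0$, and put $R=\sum R_j$. A solution is an *outgoing* $N$-soliton if

$$\|u(t)-R(t)\|=O(t^{-m})\quad\text{as }t\to+\infty,\ \text{for every }m. \tag{6}$$

It is *ingoing* if the same holds as $t\to-\infty$. It is *pure* if it is both, with the same amplitudes but possibly different positions and phases. Pure solutions describe elastic collisions. Our results are the following.

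**(I)** *For all $b,\delta$ and all $k_j,x_j,\vartheta_j$, an outgoing $N$-soliton exists. Every outgoing $N$-soliton satisfies, for $t\ge0$,*

$$\|u-R\|\le C(1+t)^2e^{-\sigma t},\qquad \sigma=\min_j k_{j+1}(v_j-v_{j+1}). \tag{7}$$

*If $3v_{N-1}>\delta^2$, then $\|u-R\|\to0$ already implies (6). The same statements hold for ingoing solutions.*

**(II)** *Let $\gamma_1\ne3$. For each $k_1>0$ there is a finite set $Z(k_1)\subset(0,k_1)$ such that no pure 2-soliton exists when $k_2\notin Z(k_1)$, for any positions and phases. For such $k_2$ there is also no pure $N$-soliton with $N\geq3$, provided the minimum in (7) is attained at $j=1$.*

**(III)** *For fixed $\delta\ne0$ and any $k_1>k_2$, the values of $b$ with $k_2\in Z(k_1)$ are isolated. There are none with $0<|b|<b_0$, where $b_0>0$ is uniform on compact subsets of $\{k_1>k_2>0\}$.*

When $\gamma_1=3$, real solutions of (2) solve the modified KdV equation, which has pure $N$-solitons of all amplitudes [2]. When $\gamma_1\ne3$, (II) applies as soon as $k_2$ is close enough to $k_1$. Therefore, **for each $N\ge2$, pure $N$-solitons exist for all amplitudes if and only if $\gamma_1=3$.**

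Our proof of (I) adapts the energy method of [13]; rate conditions like (6) appear in [14]. Comparing the tails of ingoing and outgoing solutions is the strategy of Martel and Merle [10]. Liu and Yang [11] combined it with a weighted mass estimate and a Laplace transform to treat all speeds for the quartic KdV equation, and we use both devices. The new steps are the choice of a resonant root that can be detected even when radiation outruns the solitons, and a continuation to high frequency that shows its coefficient is not identically zero.

We start with (I). The symmetry $u\mapsto\bar u(-t,-x)$ exchanges ingoing and outgoing solutions, so take $t$ large and positive. Let

$$\varepsilon=u-R,\qquad S=F(R)-\sum F(R_j),\qquad n=F(R+\varepsilon)-F(R)-F'(R)\varepsilon,$$

so that $\varepsilon_t=X'(R)\varepsilon+n+S$. For $i\ne j$ we have $|R_iR_j|\le Ce^{-\sigma|t|}$, and likewise with derivatives. Hence $\|S\|\le Ce^{-\sigma|t|}$. Also $\|n\|_2\le C\|\varepsilon\|^2$ for bounded $\varepsilon$.

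Choose a smooth $\chi\ge v_N$ that equals $v_j$ near each $v_j$ and has compactly supported derivative. Define

$$\mathcal F(u)=E(u)+\int\chi(x/t)|u|^2,\qquad \mathcal H=\mathcal F(u)-\mathcal F(R)-\langle\mathcal F'(R),\varepsilon\rangle.$$

Let $\Phi=\partial_t\mathcal F+\langle\mathcal F',X\rangle$, which is given explicitly by (5). Differentiating this definition at $R$ in the direction $\varepsilon$ yields

$$\dot{\mathcal H}=\Phi(u)-\Phi(R)-\langle\Phi'(R),\varepsilon\rangle+\langle\mathcal F''(R)S,\varepsilon\rangle-\langle\mathcal F'(R),n\rangle. \tag{8}$$

Let $Y$ run over the $2N$ functions $\partial_xR_j$ and $iR_j$. Write $\varepsilon=z+\sum r_YY$ with $r_Y=\langle\varepsilon,Y\rangle/\langle Y,Y\rangle$. Both $\mathcal F'(R)$ and $\mathcal F''(R)Y$ are $O(e^{-\eta t})$ in $L^2$. With $\Xi=\|\varepsilon\|^2+e^{-\eta t}\|\varepsilon\|+e^{-\sigma t}$, we obtain

$$\begin{gathered}|\dot{\mathcal H}|\le C\big(t^{-1}\|z\|^2+e^{-\eta t}\|\varepsilon\|^2+e^{-\sigma t}\|\varepsilon\|\big),\\ \big|\tfrac d{dt}\langle\varepsilon,R_j\rangle\big|\le C\,\Xi,\qquad |\dot r|\le C(\|z\|+\Xi).\end{gathered} \tag{9}$$

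The first bound holds because $\Phi$ has coefficients $O(1/t)$ supported where every $Y$ is exponentially small. In the second, the term linear in $\varepsilon$ cancels on differentiating $\langle X(u),u\rangle=0$ at $R_j$. In the third, $\varepsilon-z$ drops out at leading order: each $Y$ solves the equation linearized at its own wave, and the inner products of the $Y$ belonging to one wave are constant.

Put $Q=\operatorname{sech}y$, $L_+=1-\partial^2-6Q^2$ and $L_-=1-\partial^2-2Q^2$. Weinstein [15] showed that $L_+$ is coercive in $H^1$ on $\{Q,Q'\}^\perp$, and $L_-$ on $\{Q\}^\perp$. Take a quadratic partition of unity on the scale $t$, with one piece around each wave and one for the rest. This costs $O(t^{-2})\|z\|^2$ and gives

$$\|z\|^2\le C\Big(|\mathcal H|+\sum_j\langle\varepsilon,R_j\rangle^2+e^{-\eta t}\|\varepsilon\|^2+\|\varepsilon\|^3\Big). \tag{10}$$

Suppose either that $\varepsilon(T^*)=0$, or that $T^*=\infty$ and (6) holds. For $m\ge4$ set

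$$K(T)=\sup_{T\le t<T^*}\big(t^m\|z\|+t^{m-1}|r|\big).$$

While $K\le1$, integrating (9) from $t$ to $T^*$ and using (10) gives

$$K\le\big(Cm^{-1/2}+o(1)\big)K+C\big(KT^{m+1}e^{-\sigma T}\big)^{1/2}+CT^me^{-\sigma T}.$$

Here $C$ is independent of $m$ and $T^*$, and $o(1)\to0$ as $T\to\infty$. Fix $m$ large and then $T_0$ large. By continuity, $K(T)\le CT^{m+1}e^{-\sigma T}$ for $T\ge T_0$, which is (7).

For existence, let $T^*\to\infty$ along the solutions with $\varepsilon(T^*)=0$. Their values at $T_0$ are bounded in $H^1$. They are also tight in $L^2$. Indeed, (7) makes the mass in $|x|>\Lambda$ small at a fixed large time, and (5) with a cutoff of slope $O(1/\Lambda)$ carries this back to $T_0$. A subsequence therefore converges in $H^{7/8}$, and continuous dependence passes (7) to the limit.

It remains to remove the rate when $3v_{N-1}>\delta^2$. Suppose only that $\|u-R\|\to0$. Since $E$ is conserved, $\mathcal E_t$ is a total derivative, and counting derivatives gives

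$$\frac d{dt}\int\phi\,\mathcal E=\int\phi'\big(-3|u_{xx}|^2+2\delta J(u_x)+P\big)+\int\phi'''|u_x|^2,$$

where $|P|\le C|u|^2(|u|^2+|u_x|^2+|uu_{xx}|)$.

For $j<N$ choose $s_j\in(v_{j+1},v_j)$ with $3s_j>\delta^2$, and let $\phi_j=\frac12[1-\tanh((x-s_jt)/\Lambda)]$ with $\Lambda$ large. The form $3|f_x|^2-2\delta J(f)+s_j|f|^2$ is positive definite. Moreover, $u$ is small for $|x-s_jt|\le\eta t$, and $\phi_j'$ is exponentially small elsewhere. Hence both

$$\int\phi_j|u|^2\qquad\text{and}\qquad\int\phi_j\big(\mathcal E+\tfrac12v_N|u|^2\big)$$

have time derivative at least $-Ce^{-\eta t}$. Their differences $\Delta_j,\Delta_j'$ from their limits are therefore at most $Ce^{-\eta t}$.

Let $\mathcal G$ be the difference from its limit of

$$v_1^{-2}E+v_1^{-1}M+\sum_j\int\phi_j\big[(v_{j+1}^{-2}-v_j^{-2})\mathcal E+(v_{j+1}^{-1}-v_j^{-1})|u|^2\big].$$

It is a combination of the $\Delta_j$ and $\Delta_j'$ with positive coefficients, so $\mathcal G+c\sum|\Delta_j|\le Ce^{-\eta t}$.

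Now modulate the positions and phases so that $u=\sum\tilde R_j+z$ with $z\perp\partial_x\tilde R_j,\,i\tilde R_j$. Near $\tilde R_j$ the density of $\mathcal G$ is $v_j^{-2}(\mathcal E+v_j|u|^2)$, up to exponentially small errors. The localization used for (10) then gives

$$\mathcal G\ge c\|z\|^2-C\sum\langle z,\tilde R_j\rangle^2-Ce^{-\eta t}.$$

Also $2\langle z,\tilde R_j\rangle=\Delta_{j-1}-\Delta_j+O(\|z\|^2+e^{-\eta t})$, with $\Delta_0=\Delta_N=0$. Since $z$ and $\Delta_j$ tend to zero, $\|z\|\le Ce^{-\eta t}$. Differentiating the orthogonality conditions shows that the modulated $x_j,\vartheta_j$ have derivatives $O(\|z\|+e^{-\eta t})$. So $u-R$ decays exponentially, and (I) is proved.

We turn to (II), and first construct the quantity that obstructs an elastic collision. The scaling $u=k_1\tilde u(k_1^3t,k_1x)$ replaces $\delta$ by $\delta/k_1$, and complex conjugation reverses the sign of $\delta$. We may thus assume

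$$k_1=1,\qquad k_2=k,\qquad \delta>0,\qquad \sigma=k(1-k^2),$$

and that the largest outgoing wave is $e^{i\delta t}Q(y)$, with $y=x-t$.

Write a perturbation of this wave as $e^{i\delta t}w$. The linearized equation for $\mathbf w=(w,\bar w)$ is $\mathbf w_t=\mathcal L\mathbf w$, where $\mathcal L=\mathcal L_0+\mathcal V$ and

$$\mathcal L_0=\begin{pmatrix}\ell_+(\partial)&0\\0&\ell_-(\partial)\end{pmatrix},\qquad \mathcal V=\begin{pmatrix}U&V\\ \bar V&\bar U\end{pmatrix},\qquad \ell_\pm(\gamma)=(\gamma\mp i\delta)(1-\gamma^2),$$

$$U=-(6-b)Q^2\partial-(6+b)QQ'+4i\delta Q^2,\qquad V=-bQ^2\partial-(6-b)QQ'+2i\delta Q^2.$$

The operator $\mu-\mathcal L:H^3\to L^2$ is invertible whenever $\operatorname{Re}\mu\neq0$. It is a compact perturbation of the invertible $\mu-\mathcal L_0$, so we need only exclude eigenfunctions. Let $D=\partial+\tanh y$, so that $L_-=D^*D$. An eigenfunction $(p+iq,p-iq)$ is smooth and satisfies

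$$\mu p=\partial L_+p+\delta L_-q,\qquad \mu q=\partial L_-q+(2b-4)Q^2Dq-\delta L_+p.$$

Take inner products with $L_+p$ and $L_-q$ and add. Since $DQ^2=Q\partial Q$ is skew, we find $\langle L_+p,p\rangle+\langle L_-q,q\rangle=0$. The first equation also gives $\int pQ=0$. By Weinstein's inequalities, $p\propto Q'$ and $q\propto Q$. Such a pair lies in the kernel of $\mathcal L$, so it vanishes.

Next we select the resonant root. For $\beta=-a+i\nu$, the equation $\ell_+(\beta)=\mu$ reads

$$-\operatorname{Re}\mu=a(1-a^2+3\nu^2-2\delta\nu),\qquad \operatorname{Im}\mu=(\nu-\delta)(1-a^2+\nu^2)-2a^2\nu.$$

For $\mu$ in the quadrant $\Pi=\{\operatorname{Re}\mu<0<\operatorname{Im}\mu\}$, no root lies on the boundary of the region $\{a>0,\ \nu>\delta\}$. For large $\mu$ with argument $3\pi/4$, exactly one root lies inside. So there is exactly one such root $\beta(\mu)$ throughout $\Pi$, and it is holomorphic.

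The condition $\operatorname{Im}\mu>0$ implies $3a^2<1+\nu^2$. Hence

$$|\operatorname{Re}\mu|>a(1+\nu^2-a^2)>\tfrac23a(1+\nu^2). \tag{11}$$

The function $s(1+\nu^2-s^2)$ increases on $[0,a]$, and $\sigma\le k_N(1-k_N^2)$. It follows that

$$|\operatorname{Re}\mu|\le\sigma\quad\Longrightarrow\quad a<k_N\ \text{ and }\ a\delta^2/3<\sigma/2. \tag{12}$$

Let $(\mathbf f,\mathbf h)=\int(f_1h_1+f_2h_2)\,dy$, and let $\mathsf T$ denote transposition for this bilinear pairing. Put $\mathbf e_\beta=(e^{-\beta y},0)$ and $\mathbf f_\alpha=(0,e^{\alpha y})$. For $\mu\in\Pi$ with $a<1$, define

$$\Psi_\mu=\mathbf e_\beta+(\mu-\mathcal L^{\mathsf T})^{-1}\mathcal V^{\mathsf T}\mathbf e_\beta,\qquad\text{so that}\quad\mathcal L^{\mathsf T}\Psi_\mu=\mu\Psi_\mu.$$

Conjugation by $\cosh\eta y$ changes $\mathcal L^{\mathsf T}:H^3\to L^2$ by $O(\eta)$. Therefore $\Psi_\mu-\mathbf e_\beta$ and its first two derivatives are $O(e^{-\eta|y|})$, holomorphically and locally uniformly in $\mu$. The obstruction is

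$$\rho(\alpha)=\big(\mathcal V\mathbf f_\alpha,\ \Psi_{\ell_-(\alpha)}\big). \tag{13}$$

For $0<k<1$ we have $\ell_-(-k)=(-k+i\delta)(1-k^2)\in\Pi$. By (12) with $N=2$, the corresponding root has $a<k$. So $\rho$ is holomorphic near the interval $(-1,0)$. We define $Z(1)=\{k\in(0,1):\rho(-k)=0\}$, and $Z(k_1)$ by scaling.

We now show that a pure $N$-soliton forces $\rho(-k)=0$. Let $\varepsilon=u-R$, where $R$ is the ingoing sum for $t<0$ and the outgoing sum for $t\geq0$. The ingoing condition enters through the following bound. If $0<a<k_N$ and $\theta:=a\delta^2/3<\sigma$, then

$$\|e^{ay}\varepsilon(t)\|_2\le Ce^{\theta t}\qquad(t\ge0). \tag{14}$$

To prove it, let $\bar x(t)=\max_jv_jt$ and write $\varepsilon_t=X(\varepsilon)+f$. Here $f$ consists of $S$ and of terms containing both some $R_j$ and $\varepsilon$. Placing the weight on a factor $R_j$ and using (7), we get

$$\|e^{a(x-\bar x)}f\|_2\le C(1+|t|)^2e^{-\sigma|t|}.$$

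Let $\phi=(e^{-2a(x-\bar x)}+\Lambda^{-1})^{-1}$ and $I=\int\phi|\varepsilon|^2$. Then $0<\phi'\le2a\phi$, and $\sqrt{\phi'}$ is a multiple of a translate of $\operatorname{sech}ax$. With $h=\sqrt{\phi'}\,\varepsilon$, integration by parts gives

$$\int\phi'\big(-3|\varepsilon_x|^2+2\delta J(\varepsilon)\big)+\int\phi'''|\varepsilon|^2=\int\big(-3|h_x|^2+2\delta J(h)+a^2|h|^2\big)\le\Big(a^2+\frac{\delta^2}3\Big)\|h\|_2^2.$$

Since $\dot{\bar x}\ge v_N>a^2$, the identity (5) applied to $\varepsilon$ yields

$$\dot I\le(2\theta+C\|\varepsilon\|^2)I+C(1+|t|)^2e^{-\sigma|t|}\sqrt I.$$

Also $e^{-2\theta t}I\le\Lambda e^{-2\theta t}\|\varepsilon\|^2\to0$ as $t\to-\infty$. The jump of $\varepsilon$ at $t=0$ has finite weighted norm. Gronwall's inequality therefore gives $I\le Ce^{2\theta t}$ for $t\geq0$, uniformly in $\Lambda$. Letting $\Lambda\to\infty$ proves (14).

Put $\lambda=\ell_-(-k)$, so that $\operatorname{Re}\lambda=-\sigma$, and consider the segment $\mu=\lambda+s$, $0\le s<\sigma$. By (11), $a(\mu)\to0$ as $s\to\sigma$. By (12), we can fix $a_1$ larger than the maximum of $a(\mu)$ on the segment, with $a_1<k_N$ and $a_1\delta^2/3<\sigma$.

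Since $|\operatorname{sech}s-2e^{-s}|\le e^{-2s}$ for all real $s$, the second wave satisfies

$$e^{-i\delta t}R_2=c_0e^{\bar\lambda t}e^{-ky}+O(e^{-2\sigma t}e^{-2ky}),\qquad c_0\ne0,$$

and likewise for its $y$-derivative. With $\varepsilon=e^{i\delta t}w$, we thus have for $t\ge0$

$$\mathbf w_t=\mathcal L\mathbf w+\bar c_0e^{\lambda t}\mathcal V\mathbf f_{-k}+c_0e^{\bar\lambda t}\mathcal V\mathbf e_k+\mathbf h. \tag{15}$$

We claim that for each $a\in(0,a_1]$ there is $\eta>0$ with

$$\|e^{ay}\mathbf h\|_1\le Ce^{-(\sigma+\eta)t}. \tag{16}$$

The remainder $\mathbf h$ has four parts.

1. The error in the tail of $R_2$ is multiplied by $O(Q^2)$. It contributes $O(e^{-2\sigma t})$.
2. In $S-F'(R_1)R_2$, the monomials with indices $(1,1,j)$, $j\ge3$, have rate $k_j(1-v_j)>\sigma$. Every other monomial is a product of two different waves, bounded by $Ce^{-\sigma t}$, and a wave $R_l$ with $l\geq2$. The weighted norm of that last factor is $O(e^{-a(1-v_2)t})$.
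3. Each term of $(F'(R)-F'(R_1))\varepsilon$ contains some $R_l$ with $l\ge2$. These terms contribute $O(e^{-a(1-v_2)t}\|\varepsilon\|)$.
4. The quadratic terms of $n$ contain some $R_l$ and contribute $O(\|\varepsilon\|^2)$. The cubic terms contribute $O(\|e^{ay}\varepsilon\|_2\|\varepsilon\|^2)=O(e^{\theta t}\|\varepsilon\|^2)$.

Together with (7) and $\theta<\sigma$, these bounds prove (16).

Now pair (15) with $e^{-\mu t}\Psi_\mu$. The bound (14) with weight $a_1$ justifies the integration by parts. When $s$ is close to $\sigma$, both $a(\mu)$ and $|\operatorname{Re}\mu|$ are small. Interpolating between (7) and (14) then gives

$$|(\mathbf w,\Psi_\mu)|\le C\big(\|\mathbf w\|_2+\|e^{2a(\mu)y}\mathbf w\|_2\big)\le Ce^{-\sigma t/2}.$$

For these $s$ the boundary term at $t=\infty$ vanishes, and

$$-(\mathbf w(0),\Psi_\mu)=\frac{\bar c_0(\mathcal V\mathbf f_{-k},\Psi_\mu)}{\mu-\lambda}+\frac{c_0(\mathcal V\mathbf e_k,\Psi_\mu)}{\mu-\bar\lambda}+\int_0^\infty e^{-\mu t}(\mathbf h,\Psi_\mu)\,dt. \tag{17}$$

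By (14) and (16), the left side and the integral are holomorphic near the whole segment, including its endpoint $\mu=\lambda$. So is the second term on the right, because $\bar\lambda\ne\lambda$. By analytic continuation, the first term on the right has no pole at $\lambda$. Its residue is $\bar c_0\rho(-k)$, so $\rho(-k)=0$.

To finish (II) we must show that $\rho$ has finitely many zeros in $(-1,0)$. We first continue it along the ray $\alpha=-a_0+i\xi$, $\xi\ge0$, with $a_0>0$ small. There $\lambda=\ell_-(\alpha)$ has

$$\operatorname{Re}\lambda=-a_0(1-a_0^2+3\xi^2+2\delta\xi),\qquad \operatorname{Im}\lambda=(\xi+\delta)(1-a_0^2+\xi^2)-2a_0^2\xi>\xi^3,$$

so $\lambda\in\Pi$. The root $\beta(\lambda)=-a+i\nu$ satisfies $1+\xi^2\le C(1+|\lambda|^{2/3})\le C(1+\nu^2)$, with $C$ independent of $a_0$. By (11), $a\le Ca_0<1$. Thus $\rho$ is holomorphic near the whole ray.

As $\xi\to\infty$, the equation $\ell_+(\beta)=\ell_-(\alpha)$ has a root $\alpha+2i\delta/3+O(1/\xi)$. It lies in $\{a>0,\ \nu>\delta\}$, so it is $\beta(\lambda)$. Let $G=(\lambda-\mathcal L_0)^{-1}$. Its symbol shows that $G=O(\xi^{-2})$ and $\partial G=O(\xi^{-1})$ as operators on $L^2$. The Neumann series then gives $(\lambda-\mathcal L)^{-1}=O(\xi^{-2})$.

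Both $\mathcal V\mathbf f_\alpha$ and $\mathcal V^{\mathsf T}\mathbf e_\beta$ are $O(\xi)$ in $L^2$. Therefore

$$\rho(\alpha)=\int e^{-\beta y}Ve^{\alpha y}\,dy+O(1)=-b\alpha\int Q^2e^{(\alpha-\beta)y}\,dy+O(1),$$

and

$$\lim_{\xi\to\infty}\frac{\rho(\alpha)}{\alpha}=-\frac{2\pi b\delta}{3\sinh(\pi\delta/3)}. \tag{18}$$

This is nonzero when $\gamma_1\ne3$. Hence the zeros of $\rho$ in $(-1,0)$ are isolated.

They also cannot accumulate at an endpoint $\alpha_0\in\{-1,0\}$. Write

$$\rho=\big((1-\mathcal VG)^{-1}\mathcal V\mathbf f_\alpha,\ \mathbf e_\beta\big),\qquad \alpha=\alpha_0\pm\omega^6,$$

with the sign chosen so that small $\omega>0$ gives $\alpha\in(-1,0)$. The roots of $\ell_\pm(\gamma)=\lambda$ are holomorphic in $\omega$ near $0$. By (11), $\beta$ is imaginary at $\omega=0$.

Choose $\eta\in(0,\frac14)$ so that at $\omega=0$ no root lies in $-\eta\le\operatorname{Re}\gamma<0$. The entries of $G$ are convolutions with

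$$\frac1{2\pi i}\int_{\operatorname{Re}\gamma=0}\frac{e^{\gamma y}\,d\gamma}{\lambda-\ell_\pm(\gamma)}.$$

Move the contour to $\operatorname{Re}\gamma=-\eta$. The new integral and its $y$-derivative are holomorphic near $\omega=0$ and are $O(e^{\eta|y|})$. The residues come from roots approaching the imaginary axis. They give rank-one kernels $-e^{\gamma(y-y')}/\ell_\pm'(\gamma)$, which are meromorphic in $\omega$.

Consequently $\mathcal VG$ extends to a meromorphic family of compact operators on the space $e^{-|y|/2}L^2$, with principal parts of finite rank. For small $\omega>0$, $1-\mathcal VG$ is invertible. By the meromorphic Fredholm theorem [16], its inverse is meromorphic near $\omega=0$. The vector $\mathcal V\mathbf f_\alpha$ belongs to this space, and pairing with $\mathbf e_\beta$ is continuous on it. So $\rho$ is meromorphic at $\omega=0$. It is not identically zero, and its zeros do not accumulate there. This proves (II).

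Finally, we compute $\rho$ near the Hirota point $b=0$. Take $\alpha=-k$, and let $\Theta=\mathbf f_\alpha+(\lambda-\mathcal L)^{-1}\mathcal V\mathbf f_\alpha$. At $b=0$, substitution shows that $\Theta$ and $\Psi=\Psi_\lambda$ are the familiar squared eigenfunctions [17]:

$$\Theta=\frac{e^{\alpha y}}{(1+\alpha)^2}\big(-Q^2,\ (\alpha-\tanh y)^2\big),\qquad \Psi=\frac{e^{-\beta y}}{(1+\beta)^2}\big((\beta+\tanh y)^2,\ Q^2\big).$$

Hence $\rho=\int e^{-\beta y}(\lambda-\ell_+(\partial))\Theta_1\,dy=0$ at $b=0$, as expected. Differentiating (13) in $b$ gives

$$\partial_b\rho\big|_{b=0}=\int(\Psi_1-\Psi_2)\,Q^2D(\Theta_1-\Theta_2)\,dy=\frac{1+k}{(1-k)(1+\beta)^2}\int e^{-\beta y}Q\,(Qe^{-ky})'''\,dy.$$

We use the operator identity $4Q\partial^3Q=[(1-\partial^2)^2,\tanh y]$, together with $\int(1+\tanh y)e^{sy}dy=-\pi/\sin(\pi s/2)$ for $-2<\operatorname{Re}s<0$. The result is

$$\partial_b\rho\big|_{b=0}=\frac{\pi(1+k)}{4(1-k)(1+\beta)^2}\;\frac{(1-\beta^2)^2-(1-k^2)^2}{\sin[\pi(k+\beta)/2]}. \tag{19}$$

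This never vanishes, because $\beta^2$ is not real. The resolvent exists for every real $b$, so $\rho$ is real analytic in $b$. Both $\rho$ and $\partial_b\rho$ are jointly continuous in $(b,\delta,k)$. Statement (III) follows.

In summary, solutions made of $N$ solitary waves before a collision exist for all coefficients that admit the waves (4). They can emerge unchanged for all amplitudes only when $\gamma_1=3$, so the sufficient condition of Ref. [2] is also necessary. Off this line, each wave has at most finitely many possible amplitudes for a smaller elastic partner. In particular, its collisions with much smaller waves and with nearly equal waves are inelastic.

We have not shown that the finite set $Z(k_1)$ is always empty, although a zero of $\rho$ is only a necessary condition for elasticity. For $N\ge3$, our argument requires the minimum in (7) to be attained by the two largest waves. When $3v_{N-1}\le\delta^2$, the rate (6) remains part of the definition of an $N$-soliton.

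---

[1] Y. Kodama and A. Hasegawa, IEEE J. Quantum Electron. **23**, 510 (1987).

[2] M. Gedalin, T. C. Scott, and Y. B. Band, Phys. Rev. Lett. **78**, 448 (1997).

[3] M. J. Potasek and M. Tabor, Phys. Lett. A **154**, 449 (1991); V. I. Karpman, J. J. Rasmussen, and A. G. Shagalov, arXiv:nlin/0102008.

[4] R. Hirota, J. Math. Phys. **14**, 805 (1973).

[5] N. Sasa and J. Satsuma, J. Phys. Soc. Jpn. **60**, 409 (1991).

[6] S. Yu. Sakovich, J. Phys. Soc. Jpn. **66**, 2527 (1997); C. Gilson, J. Hietarinta, J. Nimmo, and Y. Ohta, Phys. Rev. E **68**, 016614 (2003).

[7] P. P. Goldstein, Acta Phys. Pol. A **110**, No. 6 (2006).

[8] J. Yang, Phys. Rev. Lett. **91**, 143903 (2003); D. E. Pelinovsky and J. Yang, Chaos **15**, 037115 (2005).

[9] Y. Martel and F. Merle, Ann. of Math. **174**, 757 (2011); C. Muñoz, arXiv:0903.1240.

[10] Y. Martel and F. Merle, Int. Math. Res. Not. **2015**, 688 (2015).

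[11] B. Liu and B. Yang, arXiv:2612.50125.

[12] C. Laurey, Nonlinear Anal. **29**, 121 (1997).

[13] Y. Martel, Amer. J. Math. **127**, 1103 (2005); Y. Martel and F. Merle, Ann. Inst. H. Poincaré Anal. Non Linéaire **23**, 849 (2006).

[14] R. Côte and X. Friederich, arXiv:2006.10987.

[15] M. I. Weinstein, SIAM J. Math. Anal. **16**, 472 (1985).

[16] M. Reed and B. Simon, *Methods of Modern Mathematical Physics*, Vol. IV (Academic Press, New York, 1978), Theorem XIII.13.

[17] D. J. Kaup, Phys. Rev. A **42**, 5689 (1990).
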